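\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Support and step preserving maps between spheres]{On support and step preserving maps between the spheres of $\ell_\infty^k$ and $\ell_1^k$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht proved that a homeomorphism $F$ from the unit sphere of $\ell_\infty^k$ onto that of $\ell_1^k$ has modulus of continuity $\omega_F(1/d)\ge 1/2$ when $k>19^{2d-1}$, provided that it does not increase support size or is step preserving. We give a short proof of both theorems, under their original hypotheses, and obtain $\omega_F(1/d)\ge 2/3$ for $k\ge 4^d$. The proof compares the masses which two probability vectors give to one explicit set, and the only topological tool is connectedness. The method also yields their results on unconditional bases and their concentration inequality.
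\end{abstract}

\maketitle

\section{Introduction}

Kasparov and Yu \cite{KY} proved the Novikov conjecture for groups which coarsely embed into a Banach space with \emph{Property (H)}. Roughly speaking, this property asks for a uniformly continuous map from the unit sphere of the space to that of $\ell_2$ which restricts to homeomorphisms between the spheres of two exhausting sequences of finite dimensional subspaces. Their question of whether $c_0$ has Property (H) has the following finite dimensional relative (see \cite[Problem 1.2]{BGLMPS}).

\begin{problem}[W.\ B.\ Johnson]\label{Prob}
Can one choose homeomorphisms $S_{\ell_\infty^k}\to S_{\ell_2^k}$, $k\in\N$, with a common Lipschitz constant?
\end{problem}

The first partial answers are due to Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht \cite{BGLMPS}. They excluded even a common modulus of continuity for two classes of maps, working with $\ell_1^k$, to which one may pass by the Mazur map. In this note we give a much shorter proof of their theorems.

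For a map $F=(F_i)_{i=1}^k\colon S_{\ell_\infty^k}\to S_{\ell_1^k}$, put
\[
\omega_F(\delta)=\sup\{\|F(x)-F(x')\|_1\mid \|x-x'\|_\infty\le\delta\}.
\]
A sequence of such maps is \emph{equi-uniformly continuous} if their moduli tend to $0$ uniformly as $\delta\to0$. We write $\supp(x)=\{i\mid x_i\ne0\}$ and $\one=(1,\ldots,1)$. The two classes are as follows.
\begin{enumerate}
\item[(I)] $F$ \emph{does not increase support size} if $|\supp(F(x))|\le|\supp(x)|$ for every $x$.
\item[(II)] $F$ is \emph{step preserving} if $F_i(x)=F_j(x)$ whenever $x_i=x_j$.
\end{enumerate}

\begin{theorem}\label{ThmA}
Let $d\in\N$ and $k\ge4^d$. If $F\colon S_{\ell_\infty^k}\to S_{\ell_1^k}$ is a homeomorphism which does not increase support size, then $\omega_F(\frac1d)\ge\frac23$.
\end{theorem}

\begin{theorem}\label{ThmB}
Let $d\in\N$ and $k\ge4^d$. If $F\colon S_{\ell_\infty^k}\to S_{\ell_1^k}$ is continuous and step preserving, and $F(\one)\ne F(-\one)$, then $\omega_F(\frac1d)\ge\frac23$.
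\end{theorem}

Since $d$ is arbitrary, neither class contains an equi-uniformly continuous sequence of homeomorphisms $(F\colon S_{\ell_\infty^k}\to S_{\ell_1^k})_{k\in\N}$. Theorems \ref{ThmA} and \ref{ThmB} contain \cite[Theorems 1.3 and 1.4]{BGLMPS}, where the bound is $\frac12$ and the dimension is at least $19^{2d-1}+1$.

Problem \ref{Prob} has since been answered in the negative by Cheng, Cheng and Wang \cite{CCW} and, independently, by the authors of \cite{BGLMPS} in \cite{Exp}. Both papers show that maps of nonzero degree between these spheres cannot be equi-uniformly continuous, and so they give further proofs of the qualitative statement above. Both combine degree theory with a Poincar\'e inequality whose constant does not depend on the dimension. This inequality comes from the spectral gap of product Markov chains in \cite{CCW} and from expanders in \cite{Exp}. The proof below needs neither ingredient. It does rely on (I) or (II), and we do not reprove the general theorem of \cite{CCW,Exp}. On the other hand, Theorem \ref{ThmB} is not a special case of that theorem, because its maps may have degree zero (Section \ref{SecEx}).

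Several ideas are taken from \cite{BGLMPS}: testing $F$ on interlacing staircases with geometrically growing steps, making $F$ vanish on the last step by the intermediate value theorem, reducing (I) to support preservation, and averaging over permutations. Interlacing goes back to Kalton \cite{Kalton}. Translation and coordinatewise truncation are also used in \cite{CCW}. A related logarithmic lower bound, for Lipschitz constants of soft-max functions, is in \cite[Section 4.2]{EMMZ}.

The simplification comes from two changes. First, we use one pair of monotone staircases, offset by half a step, and slide it from $\one$ to $-\one$. This removes the auxiliary partition of $\N$, the two-sided staircases and the error estimates of \cite[Section 3]{BGLMPS}. What remains is that a certain set has mass at least $\frac23$ for one probability vector and at most $\frac13$ for another. Second, we obtain support preservation by counting orthants. This replaces the induction on support size, the path arguments and the use of invariance of domain in \cite[Lemma 4.6]{BGLMPS}.

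The proofs of Theorems \ref{ThmA} and \ref{ThmB} occupy Sections \ref{SecKey}--\ref{SecStep} and use no outside results. Section \ref{SecUnc} is a complement, in which the same method gives the extension to unconditional bases and the concentration inequality of \cite{BGLMPS}.

\section{Two examples}\label{SecEx}

These examples are not needed for the proofs. Let $k\ge2$.

First, put $w(x)=(x_1+|x_i-x_1|)_{i=1}^k$, which vanishes only for $x=0$. The map $F=w/\|w\|_1$ on $S_{\ell_\infty^k}$ is continuous and step preserving, and $F(\pm\one)=\pm\frac1k\one$. As $F_1\le F_2$, it omits the unit vector $e_1$ and therefore has degree zero.

Second, the dimension in our theorems has to be exponential in $d$ (compare \cite[Theorem 1.2]{CCW} for the Euclidean sphere). Let $\sinh\beta=k$ and $h(x)=(\sinh\beta x_i)_{i=1}^k$. Then $h$ maps $S_{\ell_\infty^k}$ homeomorphically onto $kS_{\ell_\infty^k}$, so $F=h/\|h\|_1$ is a homeomorphism satisfying (I) and (II). Since $\cosh\le1+|\sinh|$ and $\|h\|_1\ge k$ on the sphere,
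\[
\|F(x)-F(x')\|_1\le\frac{2\|h(x)-h(x')\|_1}{\max\{\|h(x)\|_1,\|h(x')\|_1\}}\le6\beta\|x-x'\|_\infty .
\]
Hence $\omega_F(\frac1d)\le\frac6d\log(2k+1)$.

\section{The staircase lemma}\label{SecKey}

Fix $d\in\N$ and $k\ge4^d$. Split $\{1,\ldots,k\}$ into consecutive intervals $J_1,\ldots,J_{2d+1}$ with $|J_j|=2^{j-1}$ for $j\le2d$. The last interval, $J_{2d+1}=\{4^d,\ldots,k\}$, is nonempty. Let $\xi,\eta\in\R^k$ be the vectors which are constant on each $J_j$, with the following values:
\[
\begin{array}{c|ccccccccc}
 &J_1&J_2&J_3&J_4&J_5&\cdots&J_{2d-1}&J_{2d}&J_{2d+1}\\ \hline
d\cdot\xi&0&2&2&4&4&\cdots&2d-2&2d&2d\\
d\cdot\eta&1&1&3&3&5&\cdots&2d-1&2d-1&2d+1
\end{array}
\]
Let $\tau(s)=\max\{-1,\min\{s,1\}\}$ and, for $t\in\R$, set
\[
x^t=(\tau(\xi_i-t))_{i=1}^k\quad\text{and}\quad y^t=(\tau(\eta_i-t))_{i=1}^k .
\]
Since $\xi_k-\xi_1=\eta_k-\eta_1=2$, each of these two vectors has its first or its last coordinate equal to $\pm1$. So both lie in $S_{\ell_\infty^k}$. As $\tau$ is $1$-Lipschitz, $t\mapsto x^t$ is continuous and $\|x^t-y^t\|_\infty\le\frac1d$. Note also that
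\begin{equation}\label{EqEnds}
x^{-1}=\one,\qquad x^{3}=-\one,\qquad (x^{2})_k=0 .
\end{equation}

\begin{lemma}\label{LemKey}
Let $F\colon S_{\ell_\infty^k}\to S_{\ell_1^k}$ be step preserving. If $F_k(x^t)=0$ for some $t\in\R$, then $\omega_F(\frac1d)\ge\frac23$.
\end{lemma}

\begin{proof}
Let $E=J_1\cup J_3\cup\cdots\cup J_{2d-1}$, and consider the probability measures
\[
\mu(A)=\sum_{i\in A}|F_i(x^t)|\quad\text{and}\quad\nu(A)=\sum_{i\in A}|F_i(y^t)|
\]
on $\{1,\ldots,k\}$. As $F$ is step preserving, $\mu$ is uniform on each of the sets
\[
J_1,\quad J_2\cup J_3,\quad\ldots,\quad J_{2d}\cup J_{2d+1},
\]
and by hypothesis it vanishes on the last one. The set $E$ fills at least two thirds of each of the others, so $\mu(E)\ge\frac23$. Likewise, $\nu$ is uniform on each of
\[
J_1\cup J_2,\quad\ldots,\quad J_{2d-1}\cup J_{2d},\quad J_{2d+1},
\]
and $E$ fills at most one third of each of these, so $\nu(E)\le\frac13$. Therefore
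\[
\|F(x^t)-F(y^t)\|_1\ge\big(\mu(E)-\nu(E)\big)+\big(\nu(E^c)-\mu(E^c)\big)\ge\tfrac23 .\qedhere
\]
\end{proof}

\section{Homeomorphisms and support size}\label{SecSupp}

We start with maps which create no new nonzero coordinates. The next statement requires no continuity and contains \cite[Theorem 4.4]{BGLMPS}, whose averaging argument we follow.

\begin{theorem}\label{ThmSupp}
Let $d\in\N$ and $k\ge4^d$. If $F\colon S_{\ell_\infty^k}\to S_{\ell_1^k}$ satisfies $\supp(F(x))\subseteq\supp(x)$ for every $x$, then $\omega_F(\frac1d)\ge\frac23$.
\end{theorem}

\begin{proof}
For a permutation $\rho$ of $\{1,\ldots,k\}$ write $x\circ\rho=(x_{\rho(i)})_{i=1}^k$, and define
\[
G_i(x)=\frac1{k!}\sum_\rho\big|F_{\rho^{-1}(i)}(x\circ\rho)\big| .
\]
Then $G$ maps $S_{\ell_\infty^k}$ into $S_{\ell_1^k}$, and $\omega_G\le\omega_F$ by the triangle inequality. If $x_i=x_j$, replacing $\rho$ by $(i\,j)\circ\rho$ in the sum shows that $G_i(x)=G_j(x)$. So $G$ is step preserving. If $x_i=0$, then every term of the sum is zero. In particular $G_k(x^2)=0$ by \eqref{EqEnds}, and Lemma \ref{LemKey} applies to $G$.
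\end{proof}

\begin{lemma}\label{LemOrth}
Let $k\ge2$, and let $F\colon S_{\ell_\infty^k}\to S_{\ell_1^k}$ be a homeomorphism which does not increase support size. Then there is a permutation $\pi$ such that, for all $x$ and $i$, we have $F_{\pi(i)}(x)=0$ if and only if $x_i=0$.
\end{lemma}

\begin{proof}
In either sphere, the points of full support form a dense set whose connected components are the $2^k$ \emph{open orthants} $\{x\mid\sigma_ix_i>0\text{ for all }i\}$, $\sigma\in\{-1,1\}^k$. We call their closures \emph{closed orthants}.

Let $U_1,\ldots,U_{2^k}$ be the preimages under $F$ of the open orthants of $S_{\ell_1^k}$. They are connected and, by (I), consist of points of full support. So each $U_n$ lies in one open orthant of $S_{\ell_\infty^k}$. Since $\bigcup_nU_n$ is dense, each of these $2^k$ open orthants contains some $U_n$. It thus contains exactly one, which is then dense in it. Taking closures, we see that $F$ induces a bijection between the closed orthants of the two spheres.

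By (I), $F(e_i)=\theta_ie_{\pi(i)}$ for some sign $\theta_i$ and some index $\pi(i)$. The union of the closed orthants which miss $e_i$ is the hemisphere $\{x\mid x_i\le0\}$, and the union of those which miss $F(e_i)$ is the hemisphere $\{w\mid\theta_iw_{\pi(i)}\le0\}$. Hence $F$ maps the first hemisphere onto the second. Passing to boundaries, it maps $\{x\mid x_i=0\}$ onto $\{w\mid w_{\pi(i)}=0\}$. Finally, $\pi$ is injective because $F$ is injective and the sets $\{x\mid x_i=0\}$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
With $\pi$ as in Lemma \ref{LemOrth}, the map $(F_{\pi(i)})_{i=1}^k$ preserves supports and has the same modulus as $F$. Apply Theorem \ref{ThmSupp} to it.
\end{proof}

\section{Continuous step preserving maps}\label{SecStep}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By (II), $F(\one)$ and $F(-\one)$ are norm one multiples of $\one$. They are distinct, so they are opposite. By \eqref{EqEnds}, the continuous function $t\mapsto F_k(x^t)$ therefore changes sign on $[-1,3]$. It thus has a zero, and Lemma \ref{LemKey} applies.
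\end{proof}

\section{Unconditional bases and concentration}\label{SecUnc}

Let $X$ be a Banach space with a normalized $1$-unconditional basis $(e_i)_i$. Identify $X_k=\mathrm{span}\{e_1,\ldots,e_k\}$ with $\R^k$, and put $\psi(n)=\|1_{[1,n]}\|$. Moduli of continuity now refer to the norm of $X$. As in \cite{BGLMPS}, fix $1\le q\le p\le\infty$, $q<\infty$, such that every finite block sequence $(w_s)_s$ satisfies
\begin{equation}\label{EqPQ}
\Big(\sum_s\|w_s\|^p\Big)^{1/p}\le\Big\|\sum_sw_s\Big\|\le\Big(\sum_s\|w_s\|^q\Big)^{1/q}.
\end{equation}
One may always take $q=1$ and $p=\infty$, and for $\ell_r$ one may take $p=q=r$.

Fix $d\in\N$ and $\lambda>0$, and let $D=d^{1/q-1/p}\ge1$. Write $m\ll n$ if $\psi(n)\ge(\lambda D+1)\psi(m)$. This relation is transitive, and it implies that $m<n$ and
\begin{equation}\label{EqGap}
\|1_{(m,n]}\|\ge\psi(n)-\psi(m)\ge\lambda D\,\psi(m).
\end{equation}
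Unless $(e_i)_i$ is equivalent to the basis of $c_0$, the function $\psi$ is unbounded, so infinite chains $k_1\ll k_2\ll\cdots$ exist.

\begin{lemma}\label{LemUnc}
Let $k_1\ll\cdots\ll k_{2d}\le k$, $k_0=0$, and $J_j=(k_{j-1},k_j]$. Let $u,v\in S_{X_k}$. Suppose that $u$ is constant on $J_{2s}\cup J_{2s+1}$ for $1\le s<d$, and that $v$ is constant on $J_{2s-1}\cup J_{2s}$ for $1\le s\le d$. Then
\[
\|u1_{[1,k_{2d-1}]}\|\le\|u-v\|+2/\lambda .
\]
\end{lemma}

\begin{proof}
Let $E=J_1\cup J_3\cup\cdots\cup J_{2d-1}$. By \eqref{EqGap}, $\|1_{J_{j+1}}\|\ge\lambda D\|1_{J_j}\|$ for $1\le j<2d$. So \eqref{EqPQ} and H\"older's inequality give
\[
\|v1_E\|\le\frac1{\lambda D}\Big(\sum_{s=1}^d\|v1_{J_{2s}}\|^q\Big)^{1/q}\le\frac1\lambda\Big(\sum_{s=1}^d\|v1_{J_{2s}}\|^p\Big)^{1/p}\le\frac1\lambda .
\]
In the same way, the restriction of $u$ to $J_2\cup J_4\cup\cdots\cup J_{2d-2}$ has norm at most $1/\lambda$. It remains to note that $\|u1_E\|\le\|u-v\|+\|v1_E\|$.
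\end{proof}

\begin{theorem}\label{ThmUnc}
Let $k_1\ll\cdots\ll k_{2d}<k$. If $F\colon S_{\ell_\infty^k}\to S_{X_k}$ is continuous and step preserving, and $F(\one)\ne F(-\one)$, then $\omega_F(\frac1d)\ge1-2/\lambda$.
\end{theorem}

\begin{proof}
Define $x^t$ and $y^t$ as in Section \ref{SecKey}, using the intervals of Lemma \ref{LemUnc} and $J_{2d+1}=(k_{2d},k]$. As in Section \ref{SecStep}, there is $t$ with $F_k(x^t)=0$. Then $u=F(x^t)$ vanishes on $J_{2d}\cup J_{2d+1}$, so $\|u1_{[1,k_{2d-1}]}\|=1$. Apply Lemma \ref{LemUnc} with $v=F(y^t)$.
\end{proof}

Take $\lambda=4$. The growth condition of \cite[Theorem 5.1]{BGLMPS} is $\psi(k_{j+1})\ge(16D+2)\psi(k_j)+1$, so that theorem follows. For $X=\ell_r$, the choice $k_j=\lceil5^r\rceil^{j-1}$ gives $\omega_F(\frac1d)\ge\frac12$ whenever $k>\lceil5^r\rceil^{2d-1}$. This contains \cite[Theorem 5.2]{BGLMPS}.

We finish with the concentration inequality. Let $S^+$ denote the set of points of a sphere $S$ with nonnegative coordinates. For $0=m_0<m_1<\cdots<m_d$, put
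\[
z(\bar m)=\sum_{s=1}^d\Big(1-\frac{s-1}d\Big)1_{(m_{s-1},m_s]} .
\]

\begin{theorem}\label{ThmConc}
Let $m_1\ll n_1\ll\cdots\ll m_d\ll n_d\le k$. Every step preserving map $F\colon S^+_{\ell_\infty^k}\to S^+_{X_k}$ satisfies
\[
\Big\|F(z(\bar m))-\frac{\one}{\psi(k)}\Big\|\le2\,\omega_F\Big(\frac1d\Big)+\frac6\lambda .
\]
\end{theorem}

\begin{proof}
Let $u=F(z(\bar m))$ and $v=F(z(\bar n))$. Since $\|z(\bar m)-z(\bar n)\|_\infty=\frac1d$, Lemma \ref{LemUnc} gives $\|u1_{[1,m_d]}\|\le\omega_F(\frac1d)+2/\lambda$. Let $\gamma\ge0$ be the value of $u$ on $(m_d,k]$. By \eqref{EqGap}, $\lambda\gamma\,\psi(m_d)\le\|u1_{(m_d,n_d]}\|\le1$. Hence
\[
\|u-\gamma\one\|\le\|u1_{[1,m_d]}\|+\gamma\,\psi(m_d)\le\omega_F(\tfrac1d)+3/\lambda .
\]
As $\|\gamma\one-\one/\psi(k)\|=\big|\|\gamma\one\|-\|u\|\big|\le\|u-\gamma\one\|$, the result follows.
\end{proof}

In \cite[Theorems 1.5, 6.1 and 6.2]{BGLMPS}, one has $\omega_F(\frac1d)\le\eps/8$, and $m_1<\cdots<m_d<k$ are terms of even index in a sequence which satisfies $k_1\ll k_2\ll\cdots$ for $\lambda=32/\eps$. Letting $n_s$ be the term after $m_s$, Theorem \ref{ThmConc} gives the bound $\frac\eps4+\frac{3\eps}{16}<\eps$, which proves those three statements.

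\begin{thebibliography}{9}

\bibitem{BGLMPS}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a, and Th.~Schlumprecht,
\emph{On the uniform continuity of homeomorphisms between the spheres of $\ell_\infty^k$ and $\ell_1^k$},
arXiv:2512.14966 (2025).

\bibitem{Exp}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a, and Th.~Schlumprecht,
\emph{Expanders prevent Property (H)},
arXiv:2609.22416 (2026).

\bibitem{CCW}
L.~Cheng, Q.~Cheng, and Y.~Wang,
\emph{On Property (H) of $c_0$ and Lipschitz problems of Gromov and Johnson},
arXiv:2609.15817 (2026).

\bibitem{EMMZ}
A.~Epasto, M.~Mahdian, V.~Mirrokni, and M.~Zampetakis,
\emph{Optimal approximation--smoothness tradeoffs for soft-max functions},
arXiv:2010.11450 (2020).

\bibitem{Kalton}
N.~J. Kalton,
\emph{Coarse and uniform embeddings into reflexive spaces},
Q. J. Math. \textbf{58} (2007), 393--414.

\bibitem{KY}
G.~Kasparov and G.~Yu,
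\emph{The Novikov conjecture and geometry of Banach spaces},
Geom. Topol. \textbf{16} (2012), 1859--1880.

\end{thebibliography}

\end{document}
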